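\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\lda}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{A short proof of optimal regularity and fine asymptotics
for very fast diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Tu, Xiong and Zheng proved that solutions of the Dirichlet problem
for $\pa_t(v^p)=p\Delta v$, $-1<p<0$, with initial data comparable to the
distance function, belong to $C^{1,p+1}(\ol\om)$ together with all their
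time derivatives. They also found the first correction to the friendly
giant solution for large times. We give a short proof of both theorems.
It rests on one oscillation estimate, for the pointwise time shift between
the solution and the friendly giant. At small scales, this estimate starts
a maximum principle bootstrap for the time derivatives. At large scales,
it gives the rate of convergence. No Schauder theory for degenerate
equations and no spectral analysis are needed.
\end{abstract}

\section{Introduction}

Fix $p\in(-1,0)$ and a smooth bounded domain $\om\subset\R^n$, $n\ge1$,
and put $d(x)=\operatorname{dist}(x,\pa\om)$. We are concerned with
positive solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\pa_t(v^p)-p\Delta v=0&\text{in }\om\times(0,T),\\
v=0&\text{on }\pa\om\times(0,T),\\
v(\cdot,0)=v_0&\text{on }\ol\om,
\end{cases}
\end{equation}
where, for some $c_0\ge1$,
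\begin{equation}\label{eq:data}
v_0\in C(\ol\om),\qquad c_0^{-1}d\le v_0\le c_0d\quad\text{in }\om.
\end{equation}
The notion of solution is that of Jin--Tu--Xiong--Zheng \cite{JTXZ}.

\begin{defn}
An admissible solution of \eqref{eq:main} is a classical solution
$v\in C^{2,1}_{x,t}(\om\times(0,T))\cap C(\ol\om\times[0,T))$ which is
positive in $\om\times(0,T)$ and for which $v^p\in C([0,T);L^1(\om))$.
\end{defn}

Our aim is to give a simpler proof of the two main theorems of
\cite{JTXZ}. The first one concerns well-posedness and regularity. The
symbol $\|\om\|_{C^2}$ stands for the $C^2$ character and the diameter
of $\om$.

\begin{thm}[\cite{JTXZ}]\label{thm:regularity}
Assume \eqref{eq:data}. Then \eqref{eq:main} has exactly one admissible
solution $v$ with $T=+\infty$. The function $v(x,\cdot)$ is smooth on
$(0,\infty)$, uniformly in $x\in\ol\om$, and
\[
\pa_t^kv(\cdot,t)\in C^{1,p+1}(\ol\om)
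\qquad\text{for all }t>0,\ k=0,1,2,\dots.
\]
The exponent $p+1$ cannot be increased. For each $s>0$, there are
$c_s,C_s>0$, determined by $n,p,s,c_0$ and $\|\om\|_{C^2}$, for which
\begin{equation}\label{eq:twosided}
c_sd\le v\le C_sd\qquad\text{in }\om\times[0,s].
\end{equation}
\end{thm}

By Crandall--Rabinowitz--Tartar \cite{CRT}, the problem
\[
-\Delta S=\frac{1}{1-p}S^p\quad\text{in }\om,\qquad
S=0\quad\text{on }\pa\om
\]
has a unique positive solution $S\in C^2(\om)\cap C(\ol\om)$. It generates
the \emph{friendly giant} solution
\[
U(x,t)=t^{-\frac1{1-p}}S(x).
\]
The second theorem says that $v$ approaches a time translate of $U$.

\begin{thm}[\cite{JTXZ}]\label{thm:asymptotics}
Let $v$ be as in Theorem \ref{thm:regularity}. There are
$\gamma_1=\gamma_1(n,p,\om)>0$ and constants $A_1,\tau^*\ge0$, bounded in
terms of $n,p,\om,c_0$, such that, whenever $t>\delta>0$,
\begin{align}
\Big\|t^{\frac1{1-p}}v(\cdot,t)-S+\frac{A_1}{t}S\Big\|_{C^{1,p+1}(\ol\om)}
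&\le C_1t^{-1-\gamma_1},\label{eq:expansion}\\
\Big\|\frac{v(\cdot,t)}{U(\cdot,t+\tau^*)}-1\Big\|_{C^{p+1}(\ol\om)}
&\le C_1t^{-1-\gamma_1},\label{eq:relative}\\
\|\pa_t^lv(\cdot,t)\|_{C^{1,p+1}(\ol\om)}
&\le C_2t^{-\frac1{1-p}-l},\qquad l=0,1,2,\dots.\label{eq:decay}
\end{align}
Here $C_1=C_1(n,p,\om,c_0,\delta)$ and $C_2=C_2(n,p,\om,c_0,\delta,l)$.
\end{thm}

With the notation
\[
\al=1-p\in(1,2),\qquad \beta=1+p=2-\al\in(0,1),
\]
used throughout the paper, the equation becomes
\begin{equation}\label{eq:nondiv}
v_t=v^\al\Delta v.
\end{equation}
The same equation describes fast diffusion when $p>1$, and flow in a porous
medium when $0<p<1$. For fast diffusion, two-sided bounds by $d$ and
scale-invariant derivative estimates go back to
DiBenedetto--Kwong--Vespri \cite{DKV}, and the optimal boundary regularity
is due to Jin--Xiong \cite{JX1,JX2}. For the porous medium equation,
Aronson--Peletier \cite{AP} trapped the solution between time translates
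of the friendly giant, and Jin--Ros-Oton--Xiong \cite{JRX} obtained the
counterparts of Theorems \ref{thm:regularity} and \ref{thm:asymptotics}.
Boundary regularity for fully nonlinear and nonlocal variants is studied in
\cite{LY,Yun} and \cite{HJX}, respectively.

In the range $-1<p<0$, Gui--Lin \cite{GL} showed that
$S\in C^{1,p+1}(\ol\om)$. The proof of the parabolic theorems in
\cite{JTXZ}, the only one we know of, has several stages. Uniqueness comes
from an $L^1$-contraction principle, proved by doubling the time variable.
Global $C^{1,\gamma}$ estimates are then derived for linear degenerate
equations and for \eqref{eq:nondiv}. These make it possible to apply the
weighted Schauder theory developed in the companion paper \cite{JTXZ2},
first to fractional difference quotients and then to time derivatives.
The asymptotics are obtained from a spectral decomposition, as in
\cite{JRX}.

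We work with pointwise bounds instead. By an elliptic estimate, the
regularity follows once we know that $|\pa_t^kv|\le C_kd$ for all $k$.
Interior estimates give $|v_t/v|\le Cd^{-\beta}$. This is a borderline
bound, because
\[
(\pa_t-v^\al\Delta)v_t=\al\,\frac{v_t}{v}\,v_t,
\]
and inverting the operator on the left gains exactly a factor $d^\beta$.
If the bound can be improved by any positive power of $d$, then barriers
comparable to $d^b$, $0<b<1$, control all the time derivatives. To get the
improvement, we write
\[
v(x,t)=U\big(x,t+\tau(x,t)\big)
\]
and show that the oscillation of $\tau$ drops by a fixed factor from a
cylinder to a smaller one. Constant values of $\tau$ correspond to exact
solutions, so there are no error terms, and the boundary need not be
flattened. Applied in all of $\om$, the same estimate shows that $\tau$
converges to a constant $\tau^*$ at an algebraic rate, which leads to
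Theorem \ref{thm:asymptotics}.

Several ingredients are borrowed. The oscillation argument is a version of
Krylov's boundary estimate \cite{Kr}, which was applied to degenerate
equations in a half-space in \cite{LY} and \cite[Theorem 3.4]{JTXZ}. Our
Hopf barrier is modeled on \cite[Lemma 3.2]{JTXZ}, the existence proof uses
the same regularization as \cite{JTXZ}, and the elliptic Lemma
\ref{lem:elliptic} is known (see \cite[Lemma 4.3]{JTXZ}). All of these are
proved below in the form we need. Integration in time as a route to
uniqueness goes back to \cite{OKC}. Improving scaling bounds on higher
derivatives by barriers is in the spirit of Aronson--V\'azquez \cite{AV}.
The simplification comes from the double use of $\tau$ and from the
bootstrap in Theorem \ref{thm:time}. We do not recover the linear Schauder
estimates of \cite{JTXZ2}, or a spectral description of $\gamma_1$. Neither
is part of the two theorems.

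Section \ref{sec:existence} treats existence, uniqueness and comparison
with $U$. Section \ref{sec:oscillation} contains the oscillation estimate.
In Section \ref{sec:regularity}, we bound the time derivatives and prove
Theorems \ref{thm:regularity} and \ref{thm:asymptotics}.

\section{Existence, uniqueness and comparison}\label{sec:existence}

We write $f\asymp g$ if $f/g$ lies between two positive constants. Besides
the existence of $S$, we use the following classical facts.
\begin{enumerate}
\item[(F1)] The weak maximum principle holds in bounded cylinders for
$\pa_t-A\Delta+V$, where $A(x,t)\ge0$ and $V(x,t)\ge0$.

\item[(F2)] (Harnack inequality \cite{KS}.) If $z\ge0$ solves
$z_t-A\Delta z+Vz=0$ in $B_2\times(-4,0]$, with
$\Lambda^{-1}\le A\le\Lambda$ and $0\le V\le\Lambda$, then
$z(0,-2)\le C(n,\Lambda)\inf_{B_1\times[-1,0]}z$.

\item[(F3)] (Interior H\"older and Schauder estimates \cite{KS,LSU}.) A
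classical solution of \eqref{eq:nondiv} in $B_1\times(-1,0]$ with values
in $[\Lambda^{-1},\Lambda]$ is smooth. Its derivatives of order $k$ are
bounded in $B_{1/2}\times(-1/2,0]$ by $C(n,p,\Lambda,k)$.

\item[(F4)] (\cite[Chapter V, Section 6]{LSU}.) If $g\in C^\infty(\ol\om)$
is positive on $\ol\om$ and constant near $\pa\om$, then \eqref{eq:nondiv}
has a smooth solution on $\ol\om\times[0,\infty)$ that equals $g$ on the
parabolic boundary. It takes values in $[\min g,\max g]$, where the
equation is uniformly parabolic.

\item[(F5)] (Kellogg's theorem \cite[Theorems 8.33 and 8.34]{GT}.) For
$0<\sigma<1$, the harmonic function $h$ with boundary values
$g\in C^{1,\sigma}(\ol\om)$ satisfies
$\|h\|_{C^{1,\sigma}(\ol\om)}\le C(n,\sigma,\om)\|g\|_{C^{1,\sigma}(\ol\om)}$.

\item[(F6)] (Interpolation \cite{Ni}.) For $m\ge2$, with supremum norms on
a compact interval $J$ of positive length,
\[
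\|f'\|\le C(m,J)\big(\|f\|+\|f\|^{1-1/m}\|f^{(m)}\|^{1/m}\big).
\]
\end{enumerate}

Our barriers are built from the solution $\phi\in C^\infty(\ol\om)$ of
\[
-\Delta\phi=1\quad\text{in }\om,\qquad\phi=0\quad\text{on }\pa\om.
\]
Comparison with radial functions, using interior and exterior tangent
balls, gives $\phi\asymp d$ with constants depending only on $n$ and
$\|\om\|_{C^2}$. In particular, $\nabla\phi\ne0$ on $\pa\om$. Since
$\Delta\phi^b=b\phi^{b-2}\big((b-1)|\nabla\phi|^2-\phi\big)$, there are
positive constants $c_b$, $c$ and $\rho_0$ such that
\begin{align}
-\Delta\phi^b&\ge c_b\,\phi^{b-2}&&\text{in }\om,\quad\text{if }0<b<1,
\label{eq:concave}\\
\Delta\phi^{1+\beta}&\ge c\,\phi^{\beta-1}&&\text{in }\{0<\phi<\rho_0\}.
\label{eq:convex}
\end{align}

\begin{thm}\label{thm:uniqueness}
Two admissible solutions with the same initial data \eqref{eq:data}
coincide.
\end{thm}

\begin{proof}
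Call them $v$ and $w$, and set $Z(x,t)=\int_0^t(v-w)(x,s)\,ds$. This
function is continuous on $\ol\om\times[0,T)$ and vanishes on the parabolic
boundary. Testing the equations with functions in $C_c^\infty(\om)$ and
integrating in time, we get, for each $t>0$,
\[
\Delta Z=\frac{v^p-w^p}{p}\qquad\text{in }\mathcal D'(\om).
\]
The right-hand side is $C^2$ in $x$, so $Z(\cdot,t)\in C^2(\om)$. As
$s\mapsto s^p/p$ is increasing, $\Delta Z$ has the same sign as $Z_t=v-w$.
Let $\va>0$ and $T'<T$. At a positive maximum of $Z-\va t$ over
$\ol\om\times[0,T']$ we would have $Z_t\ge\va$ and $\Delta Z\le0$, which is
impossible. Hence $Z\le0$. By symmetry $Z=0$, and so $v=w$.
\end{proof}

\begin{thm}\label{thm:existence}
Under \eqref{eq:data}, there is an admissible solution with $T=+\infty$,
and it satisfies \eqref{eq:twosided}.
\end{thm}

\begin{proof}
For $0<\va<1$, mollify $(v_0-\va/4)_+$ and add $\va$. This gives a smooth
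$g_\va$, equal to $\va$ near $\pa\om$, with $|g_\va-v_0-\va|\le\va/2$. Thus
$B^{-1}(\phi+\va)\le g_\va\le B(\phi+\va)$ for some
$B=B(n,c_0,\|\om\|_{C^2})$. Let $v_\va$ be the solution from (F4) with data
$g_\va$, and let $L_\va=\pa_t-v_\va^\al\Delta$.

Since $L_\va v_\va=0$ and $L_\va(\phi+\va)=v_\va^\al>0$, we have
$v_\va\le B(\phi+\va)$. As $\al>1$, it follows that
$v_\va^\al\le\Lambda(\phi+\va)$, where $\Lambda=B^\al(1+\max\phi)^{\al-1}$.
In other words, $L_\va\big(e^{-\Lambda t}(\phi+\va)\big)\le0$. Therefore
\begin{equation}\label{eq:approx}
B^{-1}e^{-\Lambda t}(\phi+\va)\le v_\va\le B(\phi+\va).
\end{equation}
By (F3), along a sequence $\va\to0$ the functions $v_\va$ converge in
$C^\infty_{loc}(\om\times(0,\infty))$ to a solution $v$ of
\eqref{eq:nondiv}. By \eqref{eq:approx}, $v$ satisfies \eqref{eq:twosided}
and vanishes continuously on the lateral boundary.

To check the initial condition, let $\mu>0$ and choose $M$ such that
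$|v_0(x)-v_0(y)|\le\mu+M|x-y|^2$ on $\ol\om\times\ol\om$. Put
$\Lambda'=\Lambda(1+\max\phi)$, so that $v_\va^\al\le\Lambda'$. For fixed
$y\in\om$,
\[
|v_\va(x,t)-v_0(y)|\le2\va+\mu+M\big(|x-y|^2+2n\Lambda't\big),
\]
because this holds on the parabolic boundary and the right-hand side is a
supersolution of $L_\va$. Taking $x=y$ and $\va\to0$, we see that
$v(\cdot,t)\to v_0$ uniformly as $t\to0$. Finally,
$v^p\le Cd^p\in L^1(\om)$ on bounded time intervals, so
$v^p\in C([0,\infty);L^1(\om))$ by dominated convergence.
\end{proof}

All the spatial regularity at the boundary will come from the next lemma.

\begin{lem}\label{lem:elliptic}
Let $0<\sigma<1$. If $u\in C^2(\om)\cap C(\ol\om)$ vanishes on $\pa\om$ and
$|\Delta u|\le d^{\sigma-1}$, then
$\|u\|_{C^{1,\sigma}(\ol\om)}\le C(n,\sigma,\om)$.
\end{lem}

\begin{proof}
Extend $f=\Delta u$ by zero outside $\om$. Since $\pa\om$ is smooth,
$\int_{B_r(x)}|f|\le Cr^{n-1+\sigma}$ for every ball in $\R^n$. Summing
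over dyadic annuli, we obtain
\[
\int_{|y-x|<r}\frac{|f(y)|}{|x-y|^{n-1}}\,dy\le Cr^\sigma,\qquad
\int_{|y-x|>r}\frac{|f(y)|}{|x-y|^{n}}\,dy\le Cr^{\sigma-1}.
\]
Let $w=\Gamma*f$ be the Newtonian potential of $f$. By the first bound, $w$
and $\nabla w$ are bounded on $\ol\om$. For $|x-x'|=r$, split the integral
representing $\nabla w(x)-\nabla w(x')$ at $|y-x|=2r$. On the inner part,
use the first bound at $x$ and at $x'$. On the outer part, use
$|\nabla\Gamma(x-y)-\nabla\Gamma(x'-y)|\le Cr|x-y|^{-n}$ and the second
bound. This gives $|\nabla w(x)-\nabla w(x')|\le Cr^\sigma$. Now apply (F5)
to the harmonic function $u-w$, which equals $-w$ on $\pa\om$.
\end{proof}

Since $S$ is bounded and $p<0$, we have $-\Delta S\ge c$, and so
$S\ge c\phi$. Hence $|\Delta S|\le Cd^p=Cd^{\beta-1}$, and the lemma
recovers the known facts
\begin{equation}\label{eq:S}
S\in C^{1,\beta}(\ol\om),\qquad S\asymp d,\qquad-\Delta S\asymp d^p.
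\end{equation}

Given a positive solution $v$ of \eqref{eq:nondiv}, we define its
\emph{time shift} $\tau$ and a linear operator $L$ by
\[
\tau(x,t)=\Big(\frac{S(x)}{v(x,t)}\Big)^\al-t,\qquad L=\pa_t-v^\al\Delta.
\]
Thus $v(x,t)=U(x,t+\tau(x,t))$. For a constant $s\ge0$, let
$U^s(x,t)=U(x,t+s)$. Then $U^s-v$ has the sign of $\tau-s$. Since
$L(U^s-v)=\big((U^s)^\al-v^\al\big)\Delta U^s$, we have
\begin{equation}\label{eq:difference}
(L+V^s)(U^s-v)=0,\qquad
V^s=-\al\,\Delta U^s\int_0^1\big(\mu U^s+(1-\mu)v\big)^{\al-1}d\mu\ge0.
\end{equation}
For $\lda>0$, the function
\begin{equation}\label{eq:scaling}
v_\lda(x,t)=\lda^{1/\al}v(x,\lda t)
\end{equation}
also solves \eqref{eq:nondiv}, and its time shift is
$\lda^{-1}\tau(x,\lda t)$.

\begin{lem}\label{lem:monotone}
For the solution in Theorem \ref{thm:existence}, $\inf_\om\tau(\cdot,t)$ is
nondecreasing and $\sup_\om\tau(\cdot,t)$ is nonincreasing. Moreover,
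$K_0^{-1}\le\tau\le K_0$ for some $K_0=K_0(n,p,\om,c_0)$.
\end{lem}

\begin{proof}
The bounds hold at $t=0$ by \eqref{eq:data} and \eqref{eq:S}. For $s>0$,
the function $U^s-v$ vanishes on $\pa\om$. By \eqref{eq:difference} and
(F1), if it is nonnegative, or nonpositive, in $\om$ at some time, then it
remains so afterwards.
\end{proof}

\section{Oscillation decay for the time shift}\label{sec:oscillation}

By the scaling \eqref{eq:scaling}, it is enough to work on one time
interval. In this section and in Theorem \ref{thm:time}, $v$ is any smooth
positive solution of \eqref{eq:nondiv} in $\om\times[1,5]$ such that
\begin{equation}\label{eq:K}
0\le\tau\le K\qquad\text{in }\om\times[1,5].
\end{equation}
Unless stated otherwise, constants depend only on $n,p,\om$ and $K$. By
\eqref{eq:S}, the mean value theorem and the identity $p+\al-1=0$, for all
$s\in[0,K]$ we have
\begin{equation}\label{eq:basic}
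v\asymp\phi,\qquad
c|\tau-s|\phi\le|U^s-v|\le C|\tau-s|\phi,\qquad 0\le V^s\le C.
\end{equation}
We use the cylinders
\[
Q_r(x_0,t_0)=\big(\om\cap B_r(x_0)\big)\times(t_0-r^\beta,t_0].
\]
If lengths are measured in units of $r$ and times in units of $r^\beta$,
then $r^\beta(L+V^s)$ becomes $\pa_t-(v/r)^\al\Delta+r^\beta V^s$. This
operator is uniformly parabolic where $d\asymp r$.

The first lemma carries a lower bound from that region to the boundary.

\begin{lem}\label{lem:hopf}
There is $\eta\in(0,1)$ with the following property. Let $0<r\le1$,
$x_1\in\om$, $Q=Q_r(x_1,t_1)\subset\om\times(1,5]$, $s\in[0,K]$ and
$\mu\ge0$. Suppose that $z\in C(\ol Q)$ is a nonnegative classical solution
of $(L+V^s)z=0$ in $Q$, and that $z\ge\mu\phi$ in $Q\cap\{\phi\ge\eta r\}$.
Then
\[
z(x_1,t_1)\ge\frac\mu2\,\phi(x_1).
\]
\end{lem}

\begin{proof}
Take $\eta\le\rho_0$ and put $\rho=\eta r$. We may assume that
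$\phi(x_1)<\rho$. In $D=Q\cap\{\phi<\rho\}$, consider
\[
\Psi=\rho^{-\beta}\phi^{1+\beta}
+\Big(1-\frac{2(t_1-t)}{r^\beta}\Big)\phi-\frac{2\rho}{r^2}|x-x_1|^2.
\]
We have $\Psi\le2\phi$ on $\ol D$. Also, $\Psi\le0$ at the points of
$\ol D$ where $x\in\pa\om$, or $|x-x_1|=r$, or $t=t_1-r^\beta$. On the rest
of the parabolic boundary of $D$, we have $\phi=\rho$. Hence
$\frac\mu2\Psi\le z$ on the whole parabolic boundary.

In $D$, we have $\rho^{-\beta}\phi^{\beta-1}\ge1/\rho$. So, by
\eqref{eq:convex},
\[
\Delta\Psi\ge c\rho^{-\beta}\phi^{\beta-1}-1-\frac{4n\rho}{r^2}
\ge(c-\eta-4n\eta^2)\,\rho^{-\beta}\phi^{\beta-1}.
\]
Since $\al+\beta=2$, for small $\eta$ this and \eqref{eq:basic} give
\[
v^\al\Delta\Psi\ge c'\rho^{-\beta}\phi,\qquad\text{while}\qquad
\Psi_t+V^s\Psi\le Cr^{-\beta}\phi=C\eta^\beta\rho^{-\beta}\phi,
\]
with $c'$ and $C$ independent of $\eta$. Thus $(L+V^s)\Psi\le0$ in $D$ if
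$\eta$ is small. By (F1), $z\ge\frac\mu2\Psi$ in $D$, and it remains to
note that $\Psi(x_1,t_1)\ge\phi(x_1)$.
\end{proof}

\begin{thm}\label{thm:oscillation}
Let $N=4^{1/\beta}$. There are $\theta,r_0\in(0,1)$ such that
\[
\osc_{Q'}\tau\le\theta\osc_Q\tau
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $Q'=Q_r(\xi,t_0)$ and $Q=Q_{Nr}(\xi,t_0)\subset\om\times(1,5]$,
where $\xi\in\pa\om$ and $r\le r_0$;
\item[(b)] $Q'=\om\times(4,5]$ and $Q=\om\times(1,5]$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (a), let $\nu$ be the inner unit normal at $\xi$, and put
\[
y=\xi+r\nu,\qquad G=\{x\in\om\cap B_{2r}(\xi):\phi(x)\ge\eta r\}.
\]
In case (b), put $r=1$, $t_0=5$ and $G=\{\phi\ge\eta\}$, and let $y$ be a
maximum point of $\phi$. In both cases, the time interval of $Q$ is
$(t_0-4r^\beta,t_0]$. We set
\[
P=(y,t_0-3r^\beta),\qquad E=G\times[t_0-2r^\beta,t_0].
\]

Let $\omega=\osc_Q\tau$, and choose $s\in\{\inf_Q\tau,\sup_Q\tau\}$ with
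$|\tau(P)-s|\ge\omega/2$. Then $U^s-v$ does not change sign in $Q$. Hence
$z=|U^s-v|$ solves $(L+V^s)z=0$ in $Q$, and $z(P)\ge c\,\omega r$ by
\eqref{eq:basic}.

Every $x\in G$ can be joined to $y$ by a path of length at most $Cr$ whose
$cr$-neighborhood lies in the base of $Q$. In case (b), this holds because
$G$ is a compact subset of the connected open set $\om$. In case (a), the
segment from $y$ to $x$ will do if $r_0$ is small, because
$\pa\om\cap B_{4r}(\xi)$ lies within $Cr^2$ of the tangent plane at $\xi$.
A bounded number of applications of the rescaled Harnack inequality (F2)
along this path gives $z\ge cz(P)$ in $E$. Since $\phi\le Cr$ in $G$, we
obtain
\[
z\ge c\,\omega\phi\qquad\text{in }E.
\]

If $(x_1,t_1)\in Q'$, then $Q_r(x_1,t_1)\subset Q$ and
$Q_r(x_1,t_1)\cap\{\phi\ge\eta r\}\subset E$. Lemma \ref{lem:hopf}
therefore gives $z\ge\frac c2\omega\phi$ in $Q'$. By \eqref{eq:basic}, this
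means that $|\tau-s|\ge c'\omega$ in $Q'$ for some $c'\in(0,1)$. As $s$ is
the infimum or the supremum of $\tau$ over $Q$, we conclude that
$\osc_{Q'}\tau\le(1-c')\omega$.
\end{proof}

From now on, $f\lesssim g$ means that, for every compact interval
$J\subset(1,5)$, we have $f\le Cg$ in $\om\times J$. Here $C$ may depend on
$n,p,\om,K,J$ and on the exponents and orders of differentiation involved,
but not otherwise on $v$.

\begin{cor}\label{cor:gain}
There is $\va\in(0,\beta)$ such that
\begin{align}
|\pa_t^kv|&\lesssim d^{1-k\beta}\qquad\text{for every }k\ge0,
\label{eq:interior}\\
|v_t|&\lesssim d^{1-\beta+\va}.\label{eq:gain}
\end{align}
\end{cor}

\begin{proof}
Let $(x_0,t_0)\in\om\times J$ and $d_0=d(x_0)$. In this proof, $C$ may also
depend on $J$. Take $r=\kappa d_0$, with $\kappa\le1/2$ so small that
$(\kappa\operatorname{diam}\om)^\beta\le\min J-1$. The function
$r^{-1}v(x_0+rx,t_0+r^\beta t)$ solves \eqref{eq:nondiv} in
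$B_1\times(-1,0]$, and lies between two positive constants there. So (F3)
gives \eqref{eq:interior}.

Choose $0<\va\le\beta/2$ with $\theta\le N^{-2\va}$. In view of
\eqref{eq:interior}, it suffices to prove \eqref{eq:gain} when $d_0$ is
small in terms of $J$. Let $\xi\in\pa\om$ be nearest to $x_0$. Iterating
Theorem \ref{thm:oscillation}(a), we get
$\osc_{Q_{2d_0}(\xi,t_0)}\tau\le Cd_0^{2\va}$. With $h=d_0^{\beta+\va}$, the
formula $v=(t+\tau)^{-1/\al}S$ yields
\[
|v(x_0,t_0)-v(x_0,t_0-h)|\le Cd_0\,(h+d_0^{2\va})\le Cd_0^{1+2\va}.
\]
By Taylor's formula and \eqref{eq:interior} with $k=2$,
\[
|v_t(x_0,t_0)|\le Ch^{-1}d_0^{1+2\va}+Chd_0^{1-2\beta}
\le Cd_0^{1-\beta+\va}.\qedhere
\]
\end{proof}

\section{Optimal regularity and large time behavior}\label{sec:regularity}

We now show that the small gain in \eqref{eq:gain} improves itself.

\begin{thm}\label{thm:time}
Under \eqref{eq:K}, for every $k\ge0$ we have
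\[
|\pa_t^kv|\lesssim d\qquad\text{and}\qquad
\|\pa_t^kv(\cdot,t)\|_{C^{1,\beta}(\ol\om)}\lesssim1.
\]
\end{thm}

\begin{proof}
Set $q_j=\pa_t^jv/v$, so that $\Delta v=v^pq_1$. Since
$\pa_tv^p=pq_1v^p$ and $\pa_tq_j=q_{j+1}-q_1q_j$, differentiation in time
gives
\begin{equation}\label{eq:differentiated}
\Delta\pa_t^kv=v^p(q_{k+1}-P_k),\qquad\text{that is,}\qquad
L\pa_t^kv=vP_k.
\end{equation}
Here $P_0=0$, and $P_k$ is a linear combination, with constant
coefficients, of products $q_{j_1}\cdots q_{j_m}$ with $m\ge2$, $j_i\ge1$
and $j_1+\dots+j_m=k+1$. The only such product that contains $q_k$ is
$q_1q_k$.

We claim that, for every $k\ge0$,
\begin{equation}\label{eq:almost}
|\pa_t^kv|\lesssim d^b\qquad\text{for all }b\in(0,1).
\end{equation}
This is true for $k=0$. Let $k\ge1$, assume the claim for all lower orders,
and write $z=\pa_t^kv$.

\medskip
\noindent\emph{Step 1. We have $|z|\lesssim d^a$ for some $a\in(0,1)$.}

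Fix $b\in(\beta,1)$, and apply (F6) to $f=\pa_t^{k-1}v(x,\cdot)$. We have
$|f|\lesssim d^b$ by the induction hypothesis, and
$|f^{(m)}|\lesssim d^{1-(k-1+m)\beta}$ by \eqref{eq:interior}. Hence
\[
|z|\lesssim d^b+d^{a_m},\qquad
a_m=\Big(1-\frac1m\Big)b+\frac{1-(k-1)\beta}{m}-\beta.
\]
Since $a_m\to b-\beta>0$, it suffices to take $m$ large.

\medskip
\noindent\emph{Step 2. If $|z|\lesssim d^a$ with $a\in(0,1)$, then
$|z|\lesssim d^b$ for all $b\in(0,1)$ with $b\le a+\va$.}

By \eqref{eq:gain}, $|vq_1q_k|=|q_1z|\lesssim d^{a+\va-\beta}$. The other
products in $P_k$ involve only $q_1,\dots,q_{k-1}$. By the induction
hypothesis, these factors are $\lesssim d^{-\sigma}$ for every $\sigma>0$,
so the products are $\lesssim d^{-\beta}$. Since $\va<\beta$, we obtain
\[
|z|+|Lz|\lesssim d^a+d^{a+\va-\beta}+d^{1-\beta}\lesssim d^{b-\beta}.
\]
Let $[t_1,t_2]\subset(1,5)$ and $Z=(t-t_1)z$. Because $a>0$, $Z$ is
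continuous on $\ol\om\times[t_1,t_2]$ and vanishes on the parabolic
boundary. In $\om\times(t_1,t_2]$, the last estimate and
\eqref{eq:concave} give
\[
|LZ|\le|z|+4|Lz|\le Cd^{b-\beta},\qquad
L\phi^b\ge cd^{\al+b-2}=cd^{b-\beta},
\]
with constants that may depend on $k,a,b,t_1,t_2$. By (F1),
$|Z|\le(C/c)\phi^b$. As $[t_1,t_2]$ is arbitrary, $|z|\lesssim d^b$.

Step 1 and finitely many applications of Step 2 prove \eqref{eq:almost}.

\medskip
\noindent\emph{Step 3. Conclusion.}

By \eqref{eq:almost}, all the functions $\pa_t^kv$ vanish continuously on
$\pa\om$, and $|q_j|\lesssim d^{-\sigma}$ for all $j$ and all $\sigma>0$.
So \eqref{eq:differentiated} gives
$|\Delta\pa_t^kv|\lesssim d^{p-\beta/2}=d^{\beta/2-1}$. By Lemma
\ref{lem:elliptic} with $\sigma=\beta/2$, we get
$|\nabla\pa_t^kv|\lesssim1$, and hence $|\pa_t^kv|\lesssim d$, for every
$k$. Now $|q_j|\lesssim1$ for all $j$, and \eqref{eq:differentiated} gives
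$|\Delta\pa_t^kv|\lesssim d^{\beta-1}$. Lemma \ref{lem:elliptic} with
$\sigma=\beta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
Theorems \ref{thm:uniqueness} and \ref{thm:existence} give uniqueness,
existence and \eqref{eq:twosided}. Let $t>\delta>0$ and $\lda=t/3$. By
Lemma \ref{lem:monotone}, $v_\lda$ satisfies \eqref{eq:K} with
$K=3K_0/\delta$. Theorem \ref{thm:time} yields
\begin{equation}\label{eq:alltimes}
\lda^{\frac1\al+k}\|\pa_t^kv(\cdot,t)\|_{C^{1,\beta}(\ol\om)}
=\|\pa_t^kv_\lda(\cdot,3)\|_{C^{1,\beta}(\ol\om)}
\le C(n,p,\om,c_0,\delta,k)
\end{equation}
for every $k\ge0$. By Taylor's formula in time, it follows that
$t\mapsto v(\cdot,t)$ is a $C^\infty$ map from $(0,\infty)$ to
$C^{1,p+1}(\ol\om)$. This contains both regularity assertions.

The exponent is optimal in every domain. Indeed, $U(x,t+1)$ is the
admissible solution with $v_0=S$, and all its time derivatives are nonzero
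multiples of $S$. Suppose that $S\in C^{1,\sigma}(\ol\om)$ with
$\sigma\le1$. For $x\in\om$ and $r=d(x)/2$, \eqref{eq:S} and the divergence
theorem give
\[
cr^{n+p}\le-\int_{B_r(x)}\Delta S
\le\int_{\pa B_r(x)}|\nabla S-\nabla S(x)|\le Cr^{n-1+\sigma}.
\]
Letting $r\to0$, we find $\sigma\le p+1$.
\end{proof}

The large time behavior comes from case (b) of Theorem
\ref{thm:oscillation}.

\begin{proof}[Proof of Theorem \ref{thm:asymptotics}]
Estimate \eqref{eq:decay} is \eqref{eq:alltimes}. Below, $C$ depends only
on $n,p,\om,c_0$ and $\delta$.

By Lemma \ref{lem:monotone}, the intervals
$[\inf_\om\tau(\cdot,t),\sup_\om\tau(\cdot,t)]$ are nested. Let
$\tau^*\in(0,K_0]$ belong to all of them, and let $\omega(t)\le K_0$ denote
their lengths. If $\lda\ge K_0$, then $v_\lda$ satisfies \eqref{eq:K} with
$K=1$. So Theorem \ref{thm:oscillation}(b) gives
\[
\omega(5\lda)\le\theta\,\omega(\lda)\qquad\text{for all }\lda\ge K_0,
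\]
where $\theta$ depends only on $n,p,\om$. Choose
$\gamma=\gamma(n,p,\om)\in(0,1]$ with $\theta\le5^{-\gamma}$. By iteration,
\begin{equation}\label{eq:tau}
|\tau(x,t)-\tau^*|\le\omega(t)\le K_0(5K_0/t)^{\gamma}
\qquad\text{for all }x\in\om,\ t>0.
\end{equation}

It remains to pass to the stronger norms. Put $\gamma_1=\gamma/2$. For
$\lda>\delta/3$, let
\[
s=\tau^*/\lda,\qquad Z=v_\lda-U^s.
\]
Fix $m\ge2$ with $(1+\gamma)(1-1/m)\ge1+\gamma_1$. By \eqref{eq:basic},
\eqref{eq:tau} and Theorem \ref{thm:time}, applied to $v_\lda$ with
$K=3K_0/\delta$,
\[
|Z|\le C\lda^{-1-\gamma}d,\qquad|\pa_t^mZ|\le Cd
\qquad\text{in }\om\times[2,4].
\]
Then (F6) gives $|Z_t|\le C\lda^{-1-\gamma_1}d$ there. By
\eqref{eq:difference} for $v_\lda$,
\[
|\Delta Z|=v_\lda^{-\al}\,|Z_t+V^sZ|\le C\lda^{-1-\gamma_1}d^{\beta-1}.
\]
We apply Lemma \ref{lem:elliptic} to $Z(\cdot,3)$ and write $t=3\lda$. This
gives
\begin{equation}\label{eq:final}
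t^{1/\al}\,\|v(\cdot,t)-U(\cdot,t+\tau^*)\|_{C^{1,\beta}(\ol\om)}
\le Ct^{-1-\gamma_1}\qquad\text{for all }t>\delta.
\end{equation}
Since
\[
t^{1/\al}U(\cdot,t+\tau^*)=\Big(1+\frac{\tau^*}{t}\Big)^{-1/\al}S
=\Big(1-\frac{\tau^*}{\al t}+O(t^{-2})\Big)S,
\]
we obtain \eqref{eq:expansion} with $A_1=\tau^*/\al$.

Finally, if $u\in C^{1,\beta}(\ol\om)$ vanishes on $\pa\om$, then near
$\pa\om$, where $d$ is smooth,
\[
\frac{u(x)}{d(x)}
=\int_0^1\nabla u\big(x-\mu\,d(x)\nabla d(x)\big)\cdot\nabla d(x)\,d\mu.
\]
Hence $\|u/d\|_{C^\beta(\ol\om)}\le C\|u\|_{C^{1,\beta}(\ol\om)}$. This
applies to $S$ as well, and $S/d\ge c$, so
$\|u/S\|_{C^\beta(\ol\om)}\le C\|u\|_{C^{1,\beta}(\ol\om)}$. Taking
$u=(t+\tau^*)^{1/\al}\big(v(\cdot,t)-U(\cdot,t+\tau^*)\big)$ and using
\eqref{eq:final}, we obtain \eqref{eq:relative}.
\end{proof}

\end{document}
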